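\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\asl}{\widehat{\mathfrak{sl}}_n}

\title[Unique factorization for simple highest weight modules]{Unique Factorization for Tensor Products of Simple Highest Weight Modules in Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Rajan's unique factorization theorem from finite-dimensional modules to the regular blocks of category $\mathcal O$ in type $A$. For $\sln$, tensor products of simple modules with regular integral highest weights factor uniquely, provided that no factor is trivial or parabolically induced. More generally, we find all multiplicative relations among simple characters with regular highest weights. For the affine algebra $\asl$, we prove unique factorization for all regular integral highest weights above the critical level, without assuming integrability.
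\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a tensor product of representations is to recover its factors. Let $\mathfrak g$ be a Kac--Moody algebra and let $L(\lambda)$ be its simple module of highest weight $\lambda$. An isomorphism between two tensor products of such modules gives an identity
\begin{equation}\label{prod}
\prod_{k=1}^r\ch L(\lambda_k)=\prod_{k=1}^s\ch L(\mu_k).
\end{equation}
This raises two questions:
\begin{enumerate}
\item When does \eqref{prod} force the two lists of modules to agree?
\item When it does not, what are all its solutions?
\end{enumerate}
Rajan \cite{R1} proved that the lists agree for nontrivial finite-dimensional modules over a simple Lie algebra. Venkatesh and Viswanath \cite{VV} treated integrable modules over symmetrizable Kac--Moody algebras; see \cite{RV,NP} for further extensions. Raghavan, Sathish Kumar, Venkatesh and Viswanath \cite{RKVV} posed the problem for general families of modules and solved it for parabolic Verma modules.

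In all these works the numerator of a character is an alternating sum over a Weyl group. For a general simple module it is a sum over a Bruhat interval, weighted by values of Kazhdan--Lusztig polynomials. We know of no earlier unique factorization theorem for such characters. Here we answer both questions for $\sln$ whenever the highest weights are \emph{regular}, meaning that $\lambda+\rho$ is orthogonal to no real root.

\begin{theorem}\label{A}
Let $\mathfrak g=\sln$ and let all $\lambda_k,\mu_k$ be regular and integral. Suppose that none of the modules $L(\lambda_k),L(\mu_k)$ is trivial or induced from a proper standard parabolic subalgebra. If \eqref{prod} holds, then $r=s$ and, after reordering, $L(\lambda_k)\cong L(\mu_k)$ for all $k$.
\end{theorem}

To state the full result, write $\lambda+\rho=(\Lambda_1,\dots,\Lambda_n)$, defined up to a common additive constant. Join $i<j$ by an edge when $\Lambda_i-\Lambda_j$ is a positive integer. A \emph{component} of $\lambda$ is a pair $(I,v)$, where $I$ is a connected component of this graph with $|I|\ge2$, and $v=(\Lambda_i)_{i\in I}$ is taken up to an additive constant. It is \emph{arithmetic of step $d$} if $v$ is a decreasing arithmetic progression of step $d$. Let $\Pi(\lambda)$ be obtained from the set of components by replacing each arithmetic one by the pairs $(\{i,j\},(d,0))$ with $i<j$ in $I$.

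\begin{theorem}\label{B}
Let $\mathfrak g=\sln$, let all $\lambda_k,\mu_k\in\mathfrak h^*$ be regular, and let $r=s$. Then \eqref{prod} holds if and only if
\[
\sum_k\lambda_k=\sum_k\mu_k\qquad\text{and}\qquad \bigsqcup_k\Pi(\lambda_k)=\bigsqcup_k\Pi(\mu_k)\ \text{ as multisets.}
\]
If all the weights are integral, the same is true with $\Pi(\lambda)$ replaced by the set of components of $\lambda$.
\end{theorem}

The condition $r=s$ can always be arranged by inserting trivial modules. Thus every relation comes from regrouping components and from the Vandermonde identity. Our third theorem removes the integrability hypothesis of \cite{VV} in affine type $A$.

\begin{theorem}\label{C}
Let $\mathfrak g=\asl$ with $n\ge2$, and let all $\lambda_k,\mu_k$ be regular integral weights of level greater than $-n$. Suppose that none of the modules is one-dimensional. If \eqref{prod} holds, then $r=s$ and, after reordering, $L(\lambda_k)$ and $L(\mu_k)$ differ by a one-dimensional twist for all $k$.
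\end{theorem}

Regularity cannot be dropped from Theorem~\ref{A}. Suppose that $\lambda+\rho$ is a word in $0$ and $1$, and match each $1$ with a later $0$ as one matches parentheses. The normalized numerator of $L(\lambda)$ is then $\prod(1-e^{\varepsilon_j-\varepsilon_i})$, taken over the matched pairs $i<j$; see \cite{FK,FKS}. For $\mathfrak{sl}_{10}$, let $L_{PQ}$ correspond to the word $1PQ0$, and take $P=1010$, $Q=1100$. Then $L_{PP}\otimes L_{QQ}$ and $L_{PQ}\otimes L_{QP}$ have the same character, although no factor is parabolically induced. We do not classify the relations for singular weights, and we do not treat types other than $A$.

The proofs in \cite{VV,RKVV} isolate one monomial in the logarithm of a numerator. We isolate one irreducible factor instead. If a numerator is not a product of Weyl numerators, its Newton polyhedron has a trapezoidal face. We show that the irreducible factor attached to a suitable such face determines the highest weight (Theorem~\ref{rigid}). Apart from rank two, this uses only the positivity of the Kazhdan--Lusztig coefficients. The use of cofactor expansions and of Eisenstein's criterion goes back to Rajan \cite{R1,R2}.

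Section~\ref{prelim} fixes notation and describes the faces of numerators. Section~\ref{tech} studies the trapezoidal faces, and Section~\ref{common} proves the result on common factors. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{finite}, and Theorem~\ref{C} in Section~\ref{affine}.

\section{Preliminaries}\label{prelim}

We work over $\mathbb C$, and $\mathfrak g$ is $\sln$ or $\asl$. Factorizations are taken in rings of Laurent polynomials, and $\doteq$ denotes equality up to a unit. For standard facts on Coxeter groups we refer to \cite{BjB}.

\subsection{The Kazhdan--Lusztig character formula}
Let $(W,S)$ be the Weyl group and $\Phi$ the set of real roots, each of squared length $2$. The \emph{normalized numerator} of $L(\lambda)$ is
\[
U(\lambda)=e^{-\lambda}\ch L(\lambda)\prod_{\alpha>0}(1-e^{-\alpha})^{\dim\mathfrak g_\alpha}.
\]
When $r=s$, equation \eqref{prod} is equivalent to $\sum\lambda_k=\sum\mu_k$ together with $\prod U(\lambda_k)=\prod U(\mu_k)$.

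The weights in Theorems~\ref{A} and~\ref{C} have the form $\lambda+\rho=y\omega$, with $y\in W$ and $\omega$ dominant, regular and integral. By \cite{BB,BK,Ka,KT},
\begin{equation}\label{KL}
e^{\lambda+\rho}U(\lambda)=N(y,\omega):=\sum_{w\ge y}(-1)^{\ell(w)-\ell(y)}Q_{y,w}(1)\,e^{w\omega}.
\end{equation}
Here $Q_{y,w}$ is an inverse Kazhdan--Lusztig polynomial, and $Q_{y,w}(1)>0$ for all $w\ge y$. For dihedral groups $Q_{y,w}=1$.

\subsection{Initial forms}
Let $\xi$ be a linear form on the real span of the roots. The \emph{initial form} $f^\xi$ is the sum of the terms of $f$ on whose exponents $\xi$ is largest. Let $C$ be the fundamental chamber. For $J\subseteq S$ with $W_J$ finite, let $C_J$ be its open face with stabilizer $W_J$. A \emph{cone} is a set $\sigma=cC_J$, where we take $c$ shortest in $cW_J$. Let $\Phi_\sigma$ be the set of roots vanishing on $\sigma$, and $W_\sigma$ its Weyl group. A step $\nu\mapsto s_\beta\nu$ with $\beta>0$ and $(\nu,\beta)>0$ is called a \emph{lowering}.

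For finite $W$, the next lemma is contained in the fact that Bruhat intervals are Coxeter matroids \cite{TW,CDM}; see also \cite{He,Ga}. The proof below covers the affine case too.

\begin{lemma}\label{faces}
Let $X_y=\{w:w\ge y\}$ and $N=N(y,\omega)$.
\begin{enumerate}
\item For each $c\in W$ there is $\pi(c)\in X_y$ with $c^{-1}\pi(c)\le c^{-1}w$ for all $w\in X_y$.
\item For $\xi\in\sigma=cC_J$, the initial form $N^\sigma:=N^\xi$ is the part of \eqref{KL} indexed by $X_y\cap W_\sigma\pi(c)$. Its exponents are exactly the weights obtained from $\pi(c)\omega$ by lowerings with roots in $\Phi_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on $\ell(u)$ that $uX_y$ has a least element for every $y$. Write $u=u's>u'$ and put $y'=\min(y,sy)$, so that $sX_y\subseteq X_{y'}$. Let $u'w$ be least in $u'X_{y'}$. If $sw<w$, then $sw\ge y'$ by the lifting property, and $u'sw<u'w$. This is impossible. So $sw>w$, whence $sw\ge sy'\ge y$. Thus $u'w=u(sw)$ lies in $uX_y$ and is least there.

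(2) By (1), each exponent is obtained from $\pi(c)\omega$ by reflections, each of which subtracts a positive multiple of a root in $c\Phi^+$. The value of $\xi$ never increases, and it is unchanged exactly when all these roots lie in $\Phi_\sigma$. Now use that $c\Phi^+\cap\Phi_\sigma\subseteq\Phi^+$ and that $X_y\omega$ is stable under lowerings.
\end{proof}

Thus $\pi(c)\omega$ is the extremal exponent for the chamber $cC$. The fibre $\pi^{-1}(w)$ is a convex set of chambers containing $w$. It lies below $w$ in the weak order, because each positive root $\beta$ with $(w\omega,\beta)>0$ is positive on it. In particular it is finite. Also $\pi(e)=y$.

\subsection{Bruhat sums}
A \emph{word} is a vector $v\in\mathbb Z^n$ with distinct entries. An \emph{inversion} is a pair of positions $i<j$ with $v_i>v_j$, and $\inv v$ is the number of inversions. A lowering exchanges the two entries of an inversion. Lowerings generate the Bruhat order on the rearrangements of a word, with the increasing word lowest.

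\begin{definition}
Let $X$ be a nonempty set of rearrangements of integers $a_1<\dots<a_n$ that is stable under lowerings. A \emph{Bruhat sum} is a Laurent polynomial
\[
f=\pm\sum_{v\in X}(-1)^{\inv v}p_v\,x_1^{v_1}\cdots x_n^{v_n},\qquad p_v\in\mathbb R_{>0}.
\]
Its \emph{gaps} are the numbers $a_{p+1}-a_p$, in order. It is \emph{principal} if $X$ has a highest word. It is \emph{full} if its Newton polytope $\Newt f$ has dimension $n-1$.
\end{definition}

By Lemma~\ref{faces}, if $\Phi_\sigma$ has type $A_{m-1}$, then $N^\sigma$ is a principal Bruhat sum in $m$ variables, up to a monomial. We ignore such monomials throughout. The symmetry $\iota:v\mapsto(-v_n,\dots,-v_1)$ preserves all these notions, except that it reverses the list of gaps. We use the following facts.
\begin{itemize}
\item[(B1)] Fixing the entries in some positions gives zero or a Bruhat sum in the other variables.
\item[(B2)] The exponents lie on a sphere, so all of them are vertices of $\Newt f$. Every nonzero subsum of $f$ is squarefree. Indeed, a repeated factor would give a repeated factor of the initial form along some edge, and that form is a binomial.
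\item[(B3)] If $f$ is principal, the support of $f^\xi$ is a product of supports of principal Bruhat sums, one for each level set of $\xi\in\mathbb R^n$ (Lemma~\ref{faces}). So each edge of $\Newt f$ exchanges two entries. If $(i,j)$ is an inversion of a word of $f^\xi$, then $\xi_i\ge\xi_j$.
\item[(B4)] The directions of $\Newt f$ are spanned by those $\varepsilon_i-\varepsilon_{i+1}$ for which $X$ contains the word whose only inversion is $(i,i+1)$.
\item[(B5)] Any two words of $X$ are joined within $X$ by exchanges of consecutive entries $a_p,a_{p+1}$.
\end{itemize}
If $Z$ divides $f$, then $\Newt Z$ is a Minkowski summand of $\Newt f$. Hence $Z^\xi$ depends only on $f^\xi$.

The next lemma is a special case of a known result on parabolic cosets \cite{OR}.

\begin{lemma}\label{layer}
If $f$ is principal, the coefficient of $x_1^{a_2}$ in $f$ is zero or principal.
\end{lemma}
\begin{proof}
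View words as permutations. Those in question are $s_1u$ with $u\in\langle s_2,\dots,s_{n-1}\rangle$. Every reduced expression of $s_1u$ has exactly one $s_1$, with no $s_2$ before it, since braid moves preserve this property. Cut a reduced expression of the highest word at its first $s_1$. Delete all letters $s_2$ before the cut, and delete all letters $s_1$. By the subword property, $s_1u\in X$ if and only if $u$ is the product of a subword of what remains. The products of the subwords of any expression form a lower Bruhat interval.
\end{proof}

\subsection{The order at a vertex}\label{order}
We recall a standard dictionary \cite{PRW}. Let $P$ be a polytope whose edges are parallel to roots $\varepsilon_i-\varepsilon_j$, and fix a vertex. Write $i\succ j$ if $\varepsilon_j-\varepsilon_i$ lies in the tangent cone there. This is a partial order on the positions. Its covering pairs correspond to the edges at the vertex, and it is connected when $\dim P=n-1$.

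The faces through the vertex are cut out by the order-preserving $\xi$. If $I$ is convex and connected, some such $\xi$ has $I$ as its only nontrivial level set. The corresponding face \emph{spans $I$}, meaning that its directions are spanned by all $\varepsilon_i-\varepsilon_j$ with $i,j\in I$. Contracting $I$ to a point gives a partial order again, which is the same at all vertices of that face. If $\ell$ covers $I$ or is covered by $I$ in this order, then $I\cup\{\ell\}$ is convex and connected.

For a vertex $v$ of a principal Bruhat sum, $i\succ j$ implies $v_i>v_j$, and every inversion $(i,j)$ satisfies $i\succ j$.

\begin{lemma}\label{between}
Let $f$ be principal and let $F$ be a face of $\Newt f$ spanning $I$. Suppose that some position outside $I$ holds an entry between the least and the greatest entry in $I$. Then such a position $\ell$ can be chosen so that $F$ lies in a face spanning $I\cup\{\ell\}$.
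\end{lemma}
\begin{proof}
Suppose not, and contract $I$. Every position covering $I$, and hence every position above $I$, then holds an entry greater than all entries in $I$. The corresponding statement holds below $I$. So a position $\ell$ holding an intermediate entry $m$ is incomparable with $I$, and forms no inversion with $I$ at any vertex of $F$. Since $F$ spans $I$, some vertex $v$ of $F$ has $v_i>m>v_j$ with $i<j$ in $I$. This forces both $\ell<i$ and $\ell>j$.
\end{proof}

\section{Technical results}\label{tech}

\subsection{}
Let $R$ be a ring of Laurent polynomials. Let $h=\sum h_kt^k\in R[t]$ with $h_0$ nonzero and squarefree, and let $\kappa$ be an irreducible factor of $h_0$. Exactly one irreducible factor $Z=\sum Z_kt^k$ of $h$ has $\kappa\mid Z_0$. We call it the factor \emph{through} $\kappa$, and use the same term for arbitrary initial forms. Put
\[
\ord_\kappa h=\min\{k:\kappa\nmid h_k\}\in\mathbb N\cup\{\infty\}.
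\]
If this order $k$ is finite, let $\res_\kappa h$ be the class of $h_k/(h_0/\kappa)$ in the fraction field of $R/(\kappa)$.

\begin{lemma}\label{alg}
Write $h=ZG$.
\begin{enumerate}
\item $h$ and $Z$ have the same order and the same residue along $\kappa$.
\item If $h=h_0+t^dh_d$ and $\kappa\nmid h_d$, then $G\in R$.
\item If $h_k=0$ for $0<k<d$, then $h_d$ lies in the ideal $(Z_0,G_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), reduce modulo $\kappa$ and use $\kappa\nmid G_0$. In (2), part (1) gives $\deg Z\ge d$. For (3), note that $Z_0$ and $G_0$ are coprime. Suppose that $Z\equiv Z_0$ and $G\equiv G_0$ modulo $t^k$, where $0<k<d$. Then $Z_kG_0+Z_0G_k=0$, so $Z_k=uZ_0$ and $G_k=-uG_0$ for some $u\in R$. Replacing $Z,G$ by $Z/(1+ut^k)$, $G(1+ut^k)$ in $R[[t]]$ increases $k$. When $k=d$, compare the coefficients of $t^d$.
\end{proof}

\subsection{}
A \emph{kink} is a principal Bruhat sum in three variables whose highest word has two inversions. If its entries are $u_1<u_2<u_3$, that word is $(u_3,u_1,u_2)$ or $(u_2,u_3,u_1)$. These two \emph{shapes} are exchanged by $\iota$. For the first shape put $a=u_2-u_1$, $b=u_3-u_2$, $x=x_1/x_2$ and $z=x_2/x_3$. The kink is then
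\begin{equation}\label{kink}
B(x)-z^bA(x),\qquad B=p_1-p_2x^a,\quad A=p_3-p_4x^{a+b},\quad p_i>0.
\end{equation}
Its Newton polygon is a trapezoid. The \emph{short base} carries $B$ and exchanges $u_1,u_2$. The \emph{long base} carries $A$ and exchanges $u_1,u_3$. The two \emph{legs} exchange $u_2,u_3$. The \emph{size} of the kink is $a+b$, and its \emph{core} is
\[
\kappa=(B-z^bA)/\gcd(A,B).
\]
The roots of $A$ with argument $\pm2\pi/(a+b)$ are not roots of $B$. So the initial form of $\kappa$ along the long base vanishes at them, and $\kappa$ is irreducible by Eisenstein's criterion. Along a leg, $\kappa$ has the same initial form as the kink, up to a unit. All other irreducible factors of the kink are binomials.

\begin{proposition}\label{rank2}
A Bruhat sum in three variables that is divisible by the core of a kink is itself a kink, with the same shape, gaps and core.
\end{proposition}
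\begin{proof}
We may take the kink \eqref{kink}. A Bruhat sum with gaps $a',b'$ has the form $h\doteq h_0-z^{b'}h_1+z^{a'+b'}h_2$, where
\[
h_0=q_0-q_0'x^{a'},\qquad h_1=q_1-q_1'x^{a'+b'},\qquad h_2=x^{a'}(q_2-q_2'x^{b'}),
\]
and all $q_i,q_i'\ge0$. Suppose that $\kappa\mid h$. Then $h$ involves $z$, so $q_0,q_1>0$. Setting $x=0$ gives $b\le b'$. Let $\zeta$ be the root of $A$ with argument $2\pi/(a+b)$. We apply Lemma~\ref{alg}(1) with $t=z^{-1}$ and the prime $x-\zeta$. It shows that $h$ has order $b$ and residue $-B(\zeta)/A'(\zeta)$.

Suppose that $h_2\ne0$. Then $h_2(\zeta)=0$, so $\zeta^{b'}>0$. Since $a'+b'>b$, the order forces $a'=b$. The residues give $B(\zeta)/A'(\zeta)=h_1(\zeta)/h_2'(\zeta)$. Here $\zeta A'(\zeta)=-(a+b)p_3$ and $\zeta h_2'(\zeta)=-b'q_2\zeta^b$. So for some $c>0$,
\[
p_1-p_2\zeta^a=c\,(q_1\zeta^{-b}-q_1'\zeta^{b'}).
\]
Hence $p_2\zeta^a+cq_1\zeta^{-b}$ is a positive real number. But both summands have argument $2\pi a/(a+b)$, a contradiction.

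Thus $h_2=0$. Then $h_1(\zeta)=0$, so $h$ is a kink of the given shape, and the order gives $b'=b$. It follows that $h_0/h_1=B/A$. Comparing the lowest nonconstant terms of these two power series gives $a'=a$.
\end{proof}

\subsection{}
In this subsection $Z$ is an irreducible factor of a principal Bruhat sum $f$ in $n$ variables.

\begin{definition}
A \emph{mark} of $Z$ is a vector $\xi\in\mathbb R^n$ whose only nontrivial level set $K$ has three elements, such that $Z^\xi$ is divisible by the core of a kink in the variables indexed by $K$. Its \emph{size} is the size of that kink.
\end{definition}

By Proposition~\ref{rank2}, $f^\xi$ is then a kink, whose shape and gaps depend only on $Z$ and $\xi$. We write $v_f(\xi)$ for the lowest word of $f^\xi$. The next two results produce new marks from a given one.

\begin{lemma}\label{slide}
Let $\tau\in\mathbb R^n$ have exactly two nontrivial level sets, $K$ and $\{i,j\}$. Put $\xi_\pm=\tau\pm\epsilon(\varepsilon_i-\varepsilon_j)$ with $\epsilon>0$ small. If $\xi_+$ is a mark of $Z$, then $\xi_-$ is a mark of the same size.
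\end{lemma}
\begin{proof}
This is clear if $f^{\xi_+}=f^{\xi_-}$. Otherwise (B3) gives $f^\tau\doteq f_0+t^df_1$ with $t=x_j/x_i$, where $f_0$ and $f_1$ are kinks with the same gaps. Let $\kappa$ be the core of $f_0$. The factor $Y$ of $f^\tau$ through $\kappa$ divides $Z^\tau$. If $\kappa\mid f_1$, then $Y=\kappa$ and we are done. If not, then $f^\tau/Y$ divides $f_0/\kappa$ by Lemma~\ref{alg}(2), so it is a product of binomials. Hence the core of $f_1$ divides $Y^{\xi_-}$.
\end{proof}

\begin{proposition}\label{reduce}
If $\xi$ is a mark of $Z$ of least size, then the three entries of $v_f(\xi)$ in $K$ are consecutive entries of $f$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{between} we can pass to an initial form of $f$ in four variables, and to its factor through the core. Marks of that factor give marks of $Z$. So we may assume that $n=4$, that $f$ is full, and that the fourth position $\ell$ holds an entry $m$ with $u_1<m<u_3$. Using $\iota$, we may assume that $f^\xi$ is \eqref{kink}, with core $\kappa$. Write $f=ZG$. Then $G^\xi$ divides $\gcd(A,B)$.

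Let $E$ be a leg if $m>u_2$, and the short base if $m<u_2$. Then $m$ lies between the two entries that $E$ exchanges. By Lemma~\ref{between}, $E$ lies in a face spanning three positions, and exchanges the extreme entries of that face. So $E$ is the long base of a second kink, of size $b$ or $a$. This size is smaller than $a+b$. Hence the core $\kappa'$ of the second kink divides the corresponding initial form of $G$.

If $E$ is a leg, this is impossible, since the initial form of $G$ along $E$ is a monomial. So $E$ is the short base. Let $\zeta$ be the root of $B$ with argument $2\pi/a$. The initial form of $\kappa'$ along $E$ vanishes at $\zeta$. Therefore $G^\xi(\zeta)=0$ and $A(\zeta)=0$, which gives $a\mid b$.

Suppose that $\xi$ maximizes the degree in $x_\ell$. Then position $\ell$ only ever holds $m$ or $u_1$, so $f\doteq f^\xi+x_\ell^{u_1-m}f_1$ with $f_1\ne0$. The gaps of $f_1$ are $u_2-m$ and $b$, so $\kappa\nmid f_1$. By Lemma~\ref{alg}(2), $G\doteq G^\xi$ is a polynomial in $x$. No initial form of it is divisible by $\kappa'$, a contradiction.

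Suppose that $\xi$ minimizes the degree in $x_\ell$. Put $d=u_2-m$, so that $0<d<a\le b$. Then $f\doteq f^\xi+x_\ell^{\,d}f_1+\cdots$, and $f_1\ne0$ by (B5). Each word of $f_1$ is a vertex, so it is joined by an edge to a word of $f^\xi$. That edge exchanges $m$ and $u_2$. Hence in $f_1$, as in $f^\xi$, the last position of $K$ never holds $u_1$. So
\[
f_1\doteq h_0(x)-z^{b+d}h_1(x),\qquad h_0=q-q'x^{a-d},\quad q>0,\ q'\ge0.
\]
By Lemma~\ref{alg}(3), $f_1$ vanishes at the common zeros of $G^\xi$ and $\kappa$. These include the points $(\zeta,z)$, where $z$ runs over all $b$-th roots of a certain nonzero number. Since $b\nmid d$, the power $z^{b+d}$ takes at least two values at these points. Hence $h_0(\zeta)=0$. This is impossible, because $\zeta^{a-d}$ is not a positive real number.
\end{proof}

\section{Common Factors of Bruhat Sums}\label{common}

The following result is the main step towards all three theorems.

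\begin{theorem}\label{rigid}
Let $f,g$ be principal Bruhat sums in $n\ge3$ variables such that $P=\Newt(fg)$ has dimension $n-1$. Let $Z$ be a common irreducible factor that has a mark. Then:
\begin{enumerate}
\item[(a)] $\Newt Z$ has dimension $n-1$;
\item[(b)] $f$ and $g$ have the same gaps;
\item[(c)] for every mark $\xi$ of $Z$, the vector $v_f(\xi)-v_g(\xi)$ is a multiple of $(1,\dots,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. The case $n=3$ is Proposition~\ref{rank2}, so let $n\ge4$. Denote the entries of $f,g$ by $a_p,a_p'$, and their gaps by $d_p,d_p'$.

Given a mark $\xi$, order the positions as in \S\ref{order}, using the vertex $v_f(\xi)+v_g(\xi)$ of $P$. A \emph{block} is a proper, convex, connected set $I$ of positions containing $K$. For the face spanning $I$, the initial forms of $f$ and $g$ are principal Bruhat sums in the variables indexed by $I$. They have the same factor $Z_I$ through the core, namely a factor of the initial form of $Z$. By induction,
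\begin{equation}\label{block}
\Newt Z_I\text{ spans }I,\qquad\text{and}\qquad v_f(\xi)-v_g(\xi)\text{ is constant on }I.
\end{equation}

\smallskip\noindent\emph{Step 1: {\rm(a)} and {\rm(b)} imply {\rm(c)}.}
The order is connected, so we can enlarge $K$ one position at a time to a block $I$ that omits a single position $\ell$. After shifting the entries of $g$, the two words agree on $I$. Let $m,m'$ be their entries at $\ell$, and suppose that $m<m'$. By (b), the entries of $g$ are a translate of those of $f$, necessarily by a positive amount. So $m$ is the least entry of $f$ and $m'$ is the greatest entry of $g$. The face spanning $I$ maximizes or minimizes the degree in $x_\ell$. In the first case that degree is constant on $f$, and in the second case it is constant on $g$. Both contradict (a). The case $m>m'$ is symmetric.

\smallskip\noindent\emph{Step 2: choice of a mark.}
It remains to prove (a) and (b), for which we may use any mark. Among the marks of least size, choose $\xi$ so as to minimize $\min(\inv v_f(\xi),\inv v_g(\xi))$. Say the minimum is attained by $v=v_f(\xi)$. By Proposition~\ref{reduce}, the entries of $v$ in $K$ are consecutive. Let $\xi'$ be obtained from $v$ by replacing these three entries by their mean. The rearrangement inequality gives $f^{\xi'}=f^\xi$, so $\xi'$ is a mark of the same size. By (B3), every inversion of $v_g(\xi')$ is an inversion of $v$. By minimality, the two words have the same inversions. Replace $\xi$ by $\xi'$.

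Say that a position has \emph{rank} $p$ if it holds $a_p$ in $v_f(\xi)$, and hence $a_p'$ in $v_g(\xi)$. We name positions by their ranks, so that $K=\{k,k+1,k+2\}$. Call the ranks below $k$ \emph{low} and those above $k+2$ \emph{high}. Note that $p\succ q$ implies $p>q$. We claim:
\begin{equation}\label{S}
\text{after contracting $K$, no covering pair $p\succ q$ with $p,q\notin K$ is an inversion.}
\end{equation}
Indeed, for such a pair some order-preserving $\tau$ has $K$ and $\{p,q\}$ as its nontrivial level sets. If the pair were an inversion, Lemma~\ref{slide} would give a mark whose word for $f$ is a lowering of $v$, contrary to the choice of $\xi$.

Applying \eqref{S} to consecutive ranks shows that the low entries appear in $v$ in increasing order, and so do the high entries.

\smallskip\noindent\emph{Step 3: the case of a fixed end.}
Suppose that $k>1$ and that the first position has rank $1$. Write
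\[
f\doteq f_0+x_1^{d_1}f_1+\cdots,\qquad g\doteq g_0+x_1^{d_1'}g_1+\cdots.
\]
By (B4), the remaining positions form a block $I$, with initial forms $f_0,g_0$. So $d_p=d_p'$ for $p\ge2$. By (B4) again, one of $f_1,g_1$ is nonzero, say $f_1$. It is principal by Lemma~\ref{layer}. Its first gap is $d_1+d_2$, whereas that of $f_0$ is $d_2$. The induction hypothesis for the pair $f_0,f_1$ shows that $Z_I\nmid f_1$. By Lemma~\ref{alg}(1), $\ord_{Z_I}Z=d_1$. This order is finite, so (a) holds. Then $g$ is full and $g_1\ne0$, and the same argument gives $\ord_{Z_I}Z=d_1'$. This proves (b).

Using $\iota$, we are also done if $k+2<n$ and the last position has rank $n$.

\smallskip\noindent\emph{Step 4: reduction to a chain.}
Assume that neither case of Step 3 applies. Then each low $p$ has a position $q$ to its left that is not low, so $q\succ p$. We claim that $K\succ p$ after contracting $K$. This is clear if $q\in K$. If $q$ is high, take a saturated chain from $q$ to $p$. If it avoided $K$, one of its covering pairs would be an inversion, contrary to \eqref{S}. This proves the claim. Similarly every high position lies above $K$.

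The interval between $K$ and any other position is therefore a convex connected set. If all these intervals are proper, they are blocks that cover all positions, and \eqref{block} gives (a) and (b). Otherwise we may assume, using $\iota$, that $K=\{n-2,n-1,n\}$ and that $1$ is the least element of the order. We then have:
\begin{equation}\label{present}
\parbox{0.8\textwidth}{for each $p\le n-3$, exchanging the entries of ranks $p,p+1$ turns $v_f(\xi)$ into a word of $f$, or turns $v_g(\xi)$ into a word of $g$; for $p=n-3$ it does both.}
\end{equation}
For $p=n-3$ the exchange is a lowering, since $v$ is not increasing. For $p<n-3$, the position $p+1$ covers some $q\le p$. So exchanging ranks $q$ and $p+1$ gives a word of $f$ or of $g$. As the low entries are in increasing order, that word can be lowered to the required one.

\smallskip\noindent\emph{Step 5: the chain.}
Let $z_p$ be the variable at the position of rank $p$. Let $f_{[p]},g_{[p]}$ be the initial forms obtained by minimizing the degrees in $z_1,\dots,z_{p-1}$ successively. Let $Z_p$ be their common factor through the core. Thus $Z_1=Z$, and $Z_{n-2}$ is the core. We prove by descending induction on $p\le n-3$ that
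\begin{equation}\label{chain}
\ord_{Z_{p+1}}Z_p=d_p=d_p'\qquad\text{with respect to the variable }z_p.
\end{equation}
This gives (a). It also gives (b), because the last two gaps are those of the kink.

For $p=n-3$, the coefficient of $z_p^{a_{p+1}}$ in $f_{[p]}$ is nonzero by \eqref{present}. Its gaps differ from those of the kink, so it is not divisible by the core. The same holds for $g$. Now Lemma~\ref{alg}(1) gives \eqref{chain}.

Let $p<n-3$. Put $d=d_p$, $d'=d_p'$, $e=d_{p+1}=d_{p+1}'$ and $Y=Z_{p+2}$. Substituting $z_p=st$ and $z_{p+1}=s$ gives
\begin{align*}
f_{[p]}&\doteq(f_{00}+t^{d}f_{01})+s^e(f_{10}+t^{d+e}f_{11})+O(s^{e+1}),\\
g_{[p]}&\doteq(g_{00}+t^{d'}g_{01})+s^e(g_{10}+t^{d'+e}g_{11})+O(s^{e+1}),
\end{align*}
where the $f_{ij},g_{ij}$ involve only $z_{p+2},\dots,z_n$. The polynomial $Y$ divides $f_{00}$ and $g_{00}$. By \eqref{chain} for $p+1$, it divides neither $f_{10}$ nor $g_{10}$. By \eqref{present} and symmetry, we may assume that $g_{01}\ne0$.

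We first show that $d=d'$. The polynomials $f_{00}+t^df_{01}$ and $g_{00}+t^{d'}g_{01}$ have the same factor through $Y$, so they have the same order along $Y$. If it is finite, then $d=d'$. Otherwise $Y$ divides $f_{01}$ and $g_{01}$. We then compare the residues of $f_{[p]}$ and $g_{[p]}$ along $Y$ with respect to $s$:
\[
\frac{g_{10}+t^{d'+e}g_{11}}{(g_{00}/Y)+t^{d'}(g_{01}/Y)}\equiv\frac{f_{10}+t^{d+e}f_{11}}{(f_{00}/Y)+t^{d}(f_{01}/Y)}\pmod Y.
\]
By (B2), each nonzero coefficient in the denominators stays nonzero modulo $Y$. So the lowest nonconstant term of the left side, as a power series in $t$, has degree $d'$. If $f_{01}\ne0$, that of the right side has degree $d$, and $d=d'$. If $f_{01}=0$, the right side is a nonconstant polynomial, necessarily of degree $d+e$. But the left side is a rational function of degree at most $e$. So this case cannot occur.

Finally, let $h$ be the coefficient of $z_p^{a'_{p+1}}$ in $g_{[p]}$. Then $h\doteq g_{01}+O(z_{p+1}^{\,d'+e})$. If $Z_{p+1}$ divided $h$, we would have $Y\mid g_{01}$ and
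\[
d'+e\le\ord_Yh=\ord_YZ_{p+1}=e,
\]
which is absurd. Hence $\ord_{Z_{p+1}}g_{[p]}=d'$, and \eqref{chain} follows from Lemma~\ref{alg}(1).
\end{proof}

\section{Unique Factorization for \texorpdfstring{$\sln$}{sl(n)}}\label{finite}

\subsection{}
To apply Theorem~\ref{rigid}, we need a kink that contains the highest weight. Call a cone $\sigma$ \emph{kinked} for $N$ if $\Phi_\sigma$ has type $A_2$ and $N^\sigma$ is a kink. The Weyl numerators $N(e,\omega)$ have no kinked cones. The next lemma is also needed in the affine case.

\begin{lemma}\label{top}
Let $\mathfrak g$ be $\sln$ or $\asl$ with $n\ge3$, and let $N=N(y,\omega)$ with $y\ne e$. If $\mathfrak g=\sln$, assume that $N$ is full. Then $N$ has a kinked cone. If $\sigma=cC_J$ is a kinked cone with $\ell(c)$ least, then the highest exponent of $N^\sigma$ is $y\omega$.
\end{lemma}
\begin{proof}
Recall that $\pi^{-1}(y)$ is finite and convex, and contains $e$ and $y$. Call $(u,s)\in W\times S$ an \emph{exit} if $\pi(u)=y\ne\pi(us)$. Its root $u\alpha_s$ is positive. We claim that an exit with a nonsimple root yields a kinked cone $c'C_{J'}$ with $\ell(c')<\ell(u)$.

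We use induction on $\ell(u)$. Since the root is not simple, $u\ne e$. Choose $r\in S$ with $ur<u$, and let $u_0$ be shortest in $u\langle r,s\rangle$. By convexity, $\pi=y$ on the chambers from $u_0$ to $u$. Consider the initial form of $N$ at $u_0C_{\{r,s\}}$. If $r$ and $s$ commute, its support is a product, so $(u_0,s)$ is an exit with the same root. Otherwise its Newton polygon is a point, a segment, a trapezoid or a hexagon. Its highest exponent is then extremal on $6$, $3$, $2$ or $1$ of the six surrounding chambers, respectively. Only the middle two cases are possible here. A trapezoid is the required kink. A segment is parallel to a simple root of the rank two subsystem, so $u=u_0sr$, and $(u_0,r)$ is an exit with the same root. The claim follows.

Suppose that all exits have simple roots. Then $\pi^{-1}(y)$ consists of all chambers on which these simple roots are positive. Since $y\ne e$, some simple root is not among them. For $\asl$ this makes $\pi^{-1}(y)$ infinite. For $\sln$ it makes the normal cone at $y\omega$ contain a line, contrary to fullness. So kinked cones exist.

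Now let $\ell(c)$ be least, and suppose that $\pi(c)\ne y$. A shortest gallery from $e$ to $c$ passes through an exit. By the claim, its root is a simple root $\alpha$. By Lemma~\ref{faces}(2), $s_\alpha y\in X_y$, so $s_\alpha y>y$ and $X_y$ is stable under $s_\alpha$. Also $s_\alpha c<c$, and $\alpha\notin\Phi_\sigma$ because $c$ is shortest in its coset. Hence $s_\alpha\sigma$ is a kinked cone with a shorter representative, a contradiction.
\end{proof}

\subsection{}
Let $\mathfrak g=\sln$ and $x_i=e^{\varepsilon_i}$. For a component $\gamma=(I,v)$, let $U_\gamma$ be the normalized numerator of the simple $\mathfrak{sl}_{|I|}$-module with $\lambda+\rho=v$, written in the variables indexed by $I$. Up to a monomial, it is a principal Bruhat sum with highest word $v$. It is full, since the inversion graph of $v$ is connected.

For every regular $\lambda$, formula \eqref{KL} holds with $W$ replaced by the integral Weyl group \cite{So}. This group is the product of the symmetric groups on the classes of positions whose entries are congruent modulo $\mathbb Z$. The components of $\lambda$ are intervals within these classes. Kazhdan--Lusztig polynomials are compatible with standard parabolic subgroups and with direct products. Therefore
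\begin{equation}\label{split}
U(\lambda)=\prod_{\gamma\text{ a component of }\lambda}U_\gamma.
\end{equation}
If $\gamma$ is arithmetic of step $d$, the Vandermonde identity gives
\begin{equation}\label{vdm}
U_\gamma=\prod_{i<j\text{ in }I}\bigl(1-(x_j/x_i)^d\bigr).
\end{equation}

\begin{proposition}\label{indep}
Suppose that $\prod_{\gamma\in\Gamma}U_\gamma^{m_\gamma}=1$, where $\Gamma$ is a finite set of components and the $m_\gamma$ are nonzero integers. Then every member of $\Gamma$ is arithmetic.
\end{proposition}
\begin{proof}
Suppose that some member has a word that is not decreasing, and let $I$ be its set of positions. By Lemma~\ref{top}, it has a kinked cone. Among all members on the set $I$ and all their kinked cones $\sigma=cC_J$, choose $\gamma=(I,v)$ and $\sigma$ with $\ell(c)$ least. Let $Z$ be the factor of $U_\gamma$ through the core. It divides $U_{\gamma'}$ for some other member $\gamma'=(I',v')$.

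Apply Theorem~\ref{rigid}(a) with $f=g\doteq U_\gamma$. It shows that $\Newt Z$ spans $I$, so $I\subseteq I'$. Applying it with $f=g\doteq U_{\gamma'}$ gives $I'=I$. By Proposition~\ref{rank2}, $\sigma$ is also kinked for $\gamma'$, with the same shape. By Lemma~\ref{top}, the two kinks have highest words $v$ and $v'$. Theorem~\ref{rigid}(c) now shows that $v-v'$ is constant. So $\gamma=\gamma'$, a contradiction.

Hence every member $(I,v)$ has a decreasing word, and $U_\gamma\doteq\det(x_i^{v_j})_{i,j\in I}$. Let $d$ be the greatest common divisor of the gaps. We use the theorem of Dvornicich and Zannier \cite{DZ}, also proved in \cite[Theorem 2]{R2}: if $\gamma$ is not arithmetic, then
\[
S_\gamma=\det(x_i^{v_j})\Big/\prod_{i<j}(x_i^d-x_j^d)
\]
is irreducible, where $v$ is normalized to have least entry $0$. This polynomial is a Schur polynomial in the $x_i^d$, and it is not a monomial. So the differences of its exponents generate $d$ times the root lattice on $I$. Thus $S_\gamma$ determines $I$ and $d$, and then $v$. Since $|I|\ge3$, it is not a binomial. So it divides no other $U_{\gamma'}$, and $\gamma$ cannot belong to $\Gamma$.
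\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{split} and \eqref{vdm}, $U(\lambda)=\prod_{\gamma\in\Pi(\lambda)}U_\gamma$. So the conditions are sufficient. Conversely, suppose that $\prod U(\lambda_k)=\prod U(\mu_k)$. By Proposition~\ref{indep}, the nonarithmetic components on the two sides agree. The binomials $1-(x_j/x_i)^d$ are multiplicatively independent, as one sees from a primitive root of unity of the largest order $d$ that occurs. This proves the first statement.

For integral weights, every $I$ is an interval. Cancel the common components, and suppose that some remain. Choose a remaining one whose interval $[i,j]$ is maximal, and let $d$ be its step. The binomial $1-(x_j/x_i)^d$ appears in \eqref{vdm} for no other remaining component. This contradicts the independence of the binomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If the graph of a regular integral weight $\lambda$ is disconnected, then \eqref{split} shows that $L(\lambda)$ has the character of a module induced from a proper standard parabolic subalgebra. Being a quotient of that module, it equals it. So each $\lambda_k$ and each $\mu_k$ has a single component, with $I=\{1,\dots,n\}$, and this component determines the weight. The same holds for the weight $0$. Insert trivial modules to make the numbers of factors equal, and apply Theorem~\ref{B}.
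\end{proof}

\section{Unique Factorization for \texorpdfstring{$\asl$}{affine sl(n)}}\label{affine}

\subsection{}
Let $\mathfrak g=\asl$, with null root $\delta$. We identify weights that agree on all coroots, since their simple modules differ by a one-dimensional twist. It suffices to prove that the series $U(\lambda)$ for the resulting classes are multiplicatively independent. Theorem~\ref{C} then follows by inserting trivial modules. For dominant weights, the independence is \cite[Theorem 4 and Lemma 1]{VV}. So we consider a relation among distinct classes, with nonzero exponents, in which some member $N(y,\omega)$ has $y\ne e$. We derive a contradiction.

The numerators are now infinite series, so we replace irreducible factors by a local notion. Let $\sigma=cC_J$ be a cone, and put $t_s=e^{-c\alpha_s}$ for $s\in S$. After division by its extremal monomial for $cC$, a numerator is a power series in the $t_s$. The coefficient of each monomial in the $t_s$ with $s\notin J$ lies in $R_\sigma=\mathbb C[t_s^{\pm1}:s\in J]$. This is because all exponents have the same norm, and the form is positive definite on the span of $\Phi_\sigma$. For an irreducible $\kappa\in R_\sigma$, put
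\[
\mathcal A(\sigma,\kappa)=(R_\sigma)_{(\kappa)}[[t_s:s\notin J]].
\]
Any other chamber adjacent to $\sigma$ gives the same ring. It is a regular local ring, hence factorial. A numerator $f$ is a unit in it if $\kappa\nmid f^\sigma$. Otherwise $f$ is prime, because $f^\sigma$ is squarefree by the argument of (B2).

Call $f$ and $g$ \emph{linked at $(\sigma,\kappa)$} if they are associate primes of this ring. Each coefficient of a product of numerators is a finite sum, so our relation holds in $\mathcal A(\sigma,\kappa)$ up to a unit. Hence, \emph{if $f$ is a member and $\kappa\mid f^\sigma$, then $f$ is linked at $(\sigma,\kappa)$ to another member.}

For $n\ge3$, choose a member $f$ and a kinked cone $\sigma=cC_J$ of $f$, with $\ell(c)$ least over all members. Let $\kappa$ be the core, and let $g$ be another member linked to $f$ at $(\sigma,\kappa)$. By Proposition~\ref{rank2}, $f^\sigma$ and $g^\sigma$ are kinks with the same shape and gaps. By Lemma~\ref{top}, their highest exponents are the highest exponents $\Lambda,\Lambda'$ of $f,g$. We show that $\Lambda-\Lambda'$ is orthogonal to all roots, which is the desired contradiction.

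\subsection{The case $n\ge4$}
Let $\mathcal N$ be the set of $\xi$ in the Tits cone for which $f^\xi$ and $g^\xi$ contain all terms of $f^\sigma$ and $g^\sigma$, respectively. It is convex, and it is a finite union of closed cones because the fibres of $\pi$ are finite. So it is a pointed polyhedral cone, of dimension $n-2\ge2$.

Let $\xi$ span an extreme ray of $\mathcal N$. The directions of $\Newt(f^\xi g^\xi)$ span the hyperplane $\xi^\perp$, since otherwise $\xi$ could be moved off its ray in two opposite directions within $\mathcal N$. Hence $\Phi_\xi$ has rank $n-1$, and so has type $A_{n-1}$. Thus $f^\xi,g^\xi$ are principal Bruhat sums satisfying the dimension hypothesis of Theorem~\ref{rigid}.

Write $g=uf$, with $u$ a unit of $\mathcal A(\sigma,\kappa)$. Grade the monomials in the $t_s$, $s\notin J$, by $\xi$. All terms of $f$ and $g$ have degree at most $0$, and hence so do those of $u$. Taking the parts of degree $0$ shows that $f^\xi$ divides $g^\xi$ in $\mathcal A(\sigma,\kappa)$. This ring is faithfully flat over the corresponding localization of the polynomial ring. So the irreducible factor of $f^\xi$ through $\kappa$ divides the polynomial $g^\xi$. By Theorem~\ref{rigid}(c), $\Lambda-\Lambda'$ is orthogonal to $\Phi_\xi$.

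The cone $\mathcal N$ has at least two extreme rays, and their systems $\Phi_\xi$ together span all roots. This settles the case $n\ge4$.

\subsection{The case $n=3$}
Here $\sigma$ is a ray, and $\Lambda-\Lambda'$ is orthogonal to $\Phi_\sigma$. It remains to prove that $(\Lambda,\delta)=(\Lambda',\delta)$. We need two observations.

\smallskip
(i) \emph{Let $\sigma'$ be a ray and $\tau$ a wall adjacent to it. Let $\kappa'$ be an irreducible factor of $f^{\sigma'}$, and $\kappa''$ an irreducible factor of $(\kappa')^\tau$. Then $f,g$ are linked at $(\sigma',\kappa')$ if and only if they are linked at $(\tau,\kappa'')$.}

Use a chamber adjacent to $\tau$, with $R_\tau=\mathbb C[t_1^{\pm1}]$ and $R_{\sigma'}=\mathbb C[t_1^{\pm1},t_2^{\pm1}]$. Write $g/f=\sum u_kt_0^k$, where the $u_k$ are rational functions whose denominators are powers of $f^{\sigma'}$. The first condition says that no $u_k$ has a pole along $\kappa'$. The second says that all $u_k$ are regular at the point $\kappa''=t_2=0$. These agree, since $\kappa'$ is the only factor of $f^{\sigma'}$ vanishing at that point.

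Repeated use of (i) carries a linking across any edge of the Newton polyhedron of $f$. It passes from a factor of one adjacent face to a factor of the other whenever the two factors have a common root on that edge.

\smallskip
Call an edge with ends $w\omega,w'\omega$ \emph{simple} if $w^{-1}w'\in S$.

(ii) \emph{An edge that is not simple is the long base of a kink.}

Let $w<w'$, and choose $u$ longest such that $\pi(u)=w$ and $\pi(us)=w'$ for some $s\in S$. Then $u\ne w$, since the edge is not simple. So there is $r\in S$ with $u<ur\le w$ in the weak order, and $\pi(ur)=w$. Consider the face at the ray $uC_{\{r,s\}}$. If it were the edge itself, then $urs$ would be a longer choice than $u$. So it is a kink or a hexagon. In either polygon, every edge other than a long base has its ends in the two chambers of the rank two subsystem that are adjacent to its normal. But the root $u\alpha_r$ separates $u$ from $w$. This proves (ii).

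\smallskip
Among all rays at which $f$ and $g$ are linked along the core of a kink, choose $\sigma'$ of least size. Write that kink of $f$ in the form \eqref{kink}, using $\iota$ if necessary. Its legs are simple, since otherwise (i) and (ii) would give a linking of size $b$.

Let $w\omega$ be its lowest exponent. Under $w^{-1}$, the leg and the short base at this vertex give a simple root $\alpha$ and a positive root $\beta$, with
\[
(\alpha,\beta)=-1,\qquad (\omega,\alpha)=b,\qquad (\omega,\beta)=a.
\]
If $\beta$ is not simple, it is a simple root plus a positive multiple of $\delta$, so $a>b$. The root of $B$ with argument $2\pi/a$ is then not a root of $A$, so it belongs to the core. Now (i) and (ii) give a linking of size $a$, a contradiction.

So both edges are simple, and $\sigma'=wC_{J'}$ with $J'=S\setminus\{m\}$ for some $m$. Put $a_s=(\omega,\alpha_s)$ for $s\in S$. Then
\[
f\doteq f^{\sigma'}+t_m^{a_m}f_1+\cdots,
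\]
where $f_1$ is indexed by $X_y\cap wW_{J'}m$. This set is nonempty, because the longest element $u$ of $wW_{J'}$ satisfies $um>u\ge y$. The gaps of $f_1$ are $a_s+a_m$ for $s\in J'$. By Proposition~\ref{rank2}, $f$ has order exactly $a_m$ along the core.

The same argument applies to $g$, with the same $m$, which is the type of the ray $\sigma'$. Linked series have the same order, and the two kinks have the same gaps. So the sum $\sum_sa_s=(\Lambda,\delta)$ is the same for $f$ and $g$. This settles the case $n=3$.

\subsection{The case $n=2$}
Choose a member $f=N(y,\omega)$ with $y\ne e$ and $\ell(y)$ least. Write $S=\{r,s\}$ with $yr<y<ys$, and put $a_r=(\omega,\alpha_r)$, $a_s=(\omega,\alpha_s)$. In the variables of the chamber $yC$,
\[
f\doteq1-t_s^{a_s}+t_r^{a_r}t_s^{a_s+2a_r}+O(t_r^{a_r+1}).
\]
Along $\kappa=1-t_s$, this has order $a_r$ and residue $1/a_s$. Let $g=N(y',\omega')$ be another member linked to $f$ at $(yC_{\{s\}},\kappa)$.

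If $y'=e$, then $g$ is antisymmetric under $W$, so it has infinite order along $\kappa$. Hence $y'\ne e$ and $\ell(y')\ge\ell(y)$. The edges of the Newton polygon of $g$ are normal to the walls between two elements of $X_{y'}$, except for one edge, which is normal to a wall of $C$. The wall $yC_{\{s\}}$ is not a wall of $C$. So $y\in X_{y'}$, and therefore $y'=y$. Comparing orders and residues shows that $\omega$ and $\omega'$ agree on both coroots. This contradiction completes the proof of Theorem~\ref{C}. \qed

\begin{thebibliography}{99}
\bibitem{BB} A. Beilinson and J. Bernstein, \emph{Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem{BjB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{BK} J.-L. Brylinski and M. Kashiwara, \emph{Kazhdan--Lusztig conjecture and holonomic systems}, Invent. Math. 64 (1981).
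\bibitem{CDM} F. Caselli, M. D'Adderio and M. Marietti, \emph{Weak generalized lifting property, Bruhat intervals and Coxeter matroids}, arXiv:1904.10208.
\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. 222 (2009).
\bibitem{FK} I. Frenkel and M. Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).
\bibitem{FKS} I. Frenkel, M. Khovanov and C. Stroppel, \emph{A categorification of finite-dimensional irreducible representations of quantum $\mathfrak{sl}_2$ and their tensor products}, arXiv:math/0511467.
\bibitem{Ga} C. Gaetz, \emph{One-skeleton posets of Bruhat interval polytopes}, arXiv:2208.13826.
\bibitem{He} X. He, \emph{A subalgebra of $0$-Hecke algebra}, J. Algebra 322 (2009).
\bibitem{Ka} M. Kashiwara, \emph{Kazhdan--Lusztig conjecture for a symmetrizable Kac--Moody Lie algebra}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
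\bibitem{KT} M. Kashiwara and T. Tanisaki, \emph{Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebra II: Intersection cohomologies of Schubert varieties}, Progr. Math. 92, Birkh\"auser, 1990.
\bibitem{NP} S. Nadimpalli and S. Pattanayak, \emph{Uniqueness of branching through regular unipotent elements}, arXiv:2607.03804.
\bibitem{OR} S. Oh and E. Richmond, \emph{The parabolic coset structure of Bruhat intervals in Coxeter groups}, arXiv:2204.11959.
\bibitem{PRW} A. Postnikov, V. Reiner and L. Williams, \emph{Faces of generalized permutohedra}, Doc. Math. 13 (2008).
\bibitem{RKVV} K. N. Raghavan, V. Sathish Kumar, R. Venkatesh and S. Viswanath, \emph{Unique factorization for tensor products of parabolic Verma modules}, arXiv:2311.13153.
\bibitem{R1} C. S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. 160 (2004), 683--704.
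\bibitem{R2} C. S. Rajan, \emph{On the irreducibility of irreducible characters of simple Lie algebras}, arXiv:1110.5300.
\bibitem{RV} S. Reif and R. Venkatesh, \emph{On tensor products of irreducible integrable representations}, arXiv:1809.08408.
\bibitem{So} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem{TW} E. Tsukerman and L. Williams, \emph{Bruhat interval polytopes}, arXiv:1406.5202.
\bibitem{VV} R. Venkatesh and S. Viswanath, \emph{Unique factorization of tensor products for Kac--Moody algebras}, arXiv:1202.0123.
\end{thebibliography}
\end{document}
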